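# On equivalences between (∞,1)-categories of ∞-operads over a base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara, Groth and Gutiérrez proved that the $(\infty,1)$-category $\mathrm{Op}$ of $\infty$-operads has a contractible space of autoequivalences. We determine all equivalences between two slices $\mathrm{Op}_{/O}$ and $\mathrm{Op}_{/P}$, with no hypothesis on $O$ or $P$. Each is, in a unique way, a re-rooting along a set of colours of $O$ followed by an equivalence of base operads. We deduce this from a theorem on pasting schemes of connected graphs. That theorem also shows that the autoequivalence group is trivial for cyclic and modular $\infty$-operads, and is $\mathbf Z/2\mathbf Z$ for $\infty$-dioperads, $\infty$-properads and wheeled $\infty$-properads.

## 1. Introduction

Two comparisons between the same pair of models for a higher structure differ by an autoequivalence, so it is useful to know what the autoequivalences are. For $(\infty,1)$-categories, Toën [Toë05] found the group $\mathbf Z/2\mathbf Z$; see also [Lur09b, Section 4.4]. Barwick and Schommer-Pries [BSP21] found $(\mathbf Z/2\mathbf Z)^n$ for $(\infty,n)$-categories. The work closest to ours is that of Ara, Groth and Gutiérrez [AGG15]. Their main theorem says that $\operatorname{Aut}(\mathrm{Op})$ is contractible, and they obtain $\mathbf Z/2\mathbf Z$ for non-symmetric $\infty$-operads.

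Three of these results concern a slice $\mathrm{Op}_{/O}$, where $O$ is the trivial, the commutative or the associative operad. Other slices are just as natural: $\mathrm{Op}_{/O}$ is the setting for $O$-monoidal categories and lax $O$-monoidal functors. We know of no earlier general result on their autoequivalences.

In this paper we treat all slices. Call a set $M$ of equivalence classes of colours of $O$ *linear* if every operation with output in $M$ has exactly one input in $M$, and every other operation has none. Exchanging that input with the output gives a new $\infty$-operad $O^M$ and a *re-rooting* equivalence $\mathrm{Op}_{/O}\simeq \mathrm{Op}_{/O^M}$. We prove (Theorem 6.6) that for all $\infty$-operads $O$ and $P$,
$$\operatorname{Eq}(\mathrm{Op}_{/O},\mathrm{Op}_{/P})\;\simeq\coprod_{M\text{ linear}}\operatorname{Iso}(O^M,P).$$
The three results above are special cases. Further cases are $\operatorname{Aut}(\mathrm{Op}_{/E_n})\simeq\operatorname{Iso}(E_n,E_n)$, which is $O(2)$ for $n=2$, and $\operatorname{Aut}(\mathrm{Op}_{/C_n})\simeq\Sigma_{n+1}$ for the corolla $C_n$ with $n$ leaves.

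Behind the formula is the fact that $\mathrm{Op}_{/O}$ remembers the trees decorated by $O$, but only as undirected graphs. In this form the result holds far beyond operads (Theorem 5.4). Let $\mathcal A$ and $\mathcal B$ be pasting schemes of connected graphs, directed or not, and let $X$ and $Y$ be complete Segal presheaves on them. Then equivalences between the slices over $X$ and over $Y$ are the same as equivalences $\mathcal A_{/X}\simeq\mathcal B_{/Y}$ over the category of undirected graphs. This settles the problem for cyclic and modular $\infty$-operads, $\infty$-dioperads, $\infty$-properads and wheeled $\infty$-properads, together with all their slices.

Like the authors cited above, we show that equivalences preserve a small dense subcategory. In [AGG15] this is done through the $0$-truncated objects. That route is closed here, because a tree over $O$ need not be $0$-truncated. Moreover, once graphs may have cycles, representable presheaves need not be Segal and the dense subcategory is not full. We instead recognize edges and corollas by a splitting property. We then grade free objects by the number of times each generator is used, prove that equivalences preserve this grading, and recover the category of graphs from the part where no generator is repeated.

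**Organization of the paper.** Section 2 reviews graphs and Segal presheaves, and Section 3 studies free objects. Section 4 describes the effect of an equivalence on elementary graphs. Section 5 proves the general theorem. Section 6 derives the results on operads and their relatives.

**Notation and terminology.** Categories are quasi-categories. Presheaves take values in spaces unless stated otherwise, and $\mathcal P(\mathcal C)$ is the category of presheaves on $\mathcal C$. The category of elements of a presheaf $X$ is $\mathcal C_{/X}$. We write $\operatorname{Eq}(\mathcal C,\mathcal D)$ for the full subcategory of $\operatorname{Fun}(\mathcal C,\mathcal D)$ on the equivalences, and $\operatorname{Aut}(\mathcal C)=\operatorname{Eq}(\mathcal C,\mathcal C)$. For two objects of a category, $\operatorname{Iso}(X,Y)$ is the space of equivalences from $X$ to $Y$.

## 2. Review of graphs and Segal presheaves

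**2.1.** We use the graphs of Joyal and Kock [JK11]. A *graph* $G$ has a finite set $A(G)$ of arcs with a free involution $\dagger$, a finite set $V(G)$ of vertices, and pairwise disjoint sets $\operatorname{nb}(v)\subseteq A(G)$ of arcs *pointing to* $v$. The edges are the orbits of $\dagger$. The *boundary* $\partial G$ is the set of arcs pointing to no vertex, and $G$ is *closed* if $\partial G=\varnothing$. All graphs are non-empty and connected. A *tree* is a simply connected graph. The *elementary* graphs are the edge $\eta$, which has no vertex, and the stars $\star_n$ ($n\ge0$), which are the trees with one vertex and $n$ edges.

An *embedding* $K\to G$ consists of an equivariant map on arcs and an injection on vertices that induce bijections on the sets $\operatorname{nb}(v)$. It is injective on $\partial K$, although it may join two loose ends of $K$ into one edge. A *subgraph* of $G$ is an isomorphism class of embeddings. We view its vertices and its boundary as subsets of $V(G)$ and $A(G)$.

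**2.2.** A *graphical map* $\psi\colon H\to G$ [HRY20, Definition 1.31] consists of an equivariant map $A(H)\to A(G)$ and a subgraph $\psi_v$ of $G$ for each $v\in V(H)$, such that:

- (G1) the $\psi_v$ have pairwise disjoint sets of vertices;
- (G2) $\operatorname{nb}(v)^\dagger$ maps bijectively onto $\partial\psi_v$;
- (G3) if $H$ is closed, then some $\psi_v$ has a vertex.

Graphs and graphical maps form an ordinary category $\mathbf U$. In a composite $\chi\psi$, the maps on arcs are composed, and the vertices of $(\chi\psi)_v$ are those of the $\chi_w$ with $w\in V(\psi_v)$. Embeddings are graphical maps, called *inert*. A map is *active* if it restricts to a bijection of boundaries.

**Proposition 2.3** (Hackney–Robertson–Yau).

1. *Active and inert maps form an orthogonal factorization system on $\mathbf U$. The middle term of the factorization of $\psi\colon H\to G$, called its image, is obtained by substituting the $\psi_v$ into $H$. Its vertex set is $\coprod_v V(\psi_v)$.*
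2. *A subgraph is determined by its vertices and its boundary.*
3. *An embedding with closed source is an isomorphism.*

*Proof.* See [HRY20, Theorem 2.15, Proposition 1.25 and Lemma 1.26], or the summary in [Hac21, Section 2]. ∎

**2.4.** The following facts are immediate from the definitions. Every graph receives an active map from a star. A map between stars either is invertible, or has source $\star_2$ and factors through $\eta$. The graphs mapping to $\eta$ are the linear ones, and $\mathbf U_{/\eta}\simeq\Delta$.

An *orientation* of a graph is a choice of one arc in each edge. Orientations form a presheaf of sets $\mathfrak o$ on $\mathbf U$, and $\mathbf U_{/\mathfrak o}$ is the category of *directed* graphs [Hac21].

**Definition 2.5.** A *pasting scheme* is a full subcategory $\mathcal A$ of $\mathbf U$ (the undirected case) or of $\mathbf U_{/\mathfrak o}$ (the directed case) such that:

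- (a) $\mathcal A$ contains all non-closed trees, and it contains $\star_0$ if it contains a closed graph;
- (b) if $K\to G$ is inert and $G\in\mathcal A$, then $K\in\mathcal A$;
- (c) if $\psi\colon H\to K$ is active, and $H$ and all the $\psi_v$ lie in $\mathcal A$, then $K\in\mathcal A$.

**2.6.** Let $X$ be a presheaf on a pasting scheme $\mathcal A$. Put $\mathcal G=\mathcal A_{/X}$ and let $p\colon\mathcal G\to\mathbf U$ be the projection. The words edge, star, active and inert are applied to $\mathcal G$ by way of $p$. Since $\mathcal G\to\mathcal A$ and $\mathbf U_{/\mathfrak o}\to\mathbf U$ are right fibrations, we have the following lifting property.

> (L) For $g\in\mathcal G$, the functor $\mathcal G_{/g}\to\mathbf U_{/pg}$ is fully faithful. Its image contains the embeddings and all maps from stars or from non-closed trees.

Let $\mathcal G^{\rm in}$ be the subcategory of inert maps, and $\mathcal G^{\rm el}\subseteq\mathcal G^{\rm in}$ its full subcategory of elementary objects. A *species* is a presheaf on $\mathcal G^{\rm el}$. The *spine* $\operatorname{sp}(g)$ is the species of inert maps into $g$.

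**Definition 2.7.** A presheaf $Z$ on $\mathcal G$ is *Segal* if $Z(g)\to\operatorname{Map}(\operatorname{sp}(g),Z|_{\mathcal G^{\rm el}})$ is an equivalence for all $g$. Equivalently, $Z|_{\mathcal G^{\rm in}}$ is right Kan extended from $\mathcal G^{\rm el}$. It is *complete* if, moreover, its restriction to $\mathcal G_{/e}\simeq\Delta$ is a complete Segal space [Rez01] for every edge $e$. We write $\operatorname{Seg}(\mathcal G)\subseteq\mathcal P(\mathcal G)$ for the full subcategory of complete Segal presheaves.

The identification $\mathcal G_{/e}\simeq\Delta$ is canonical up to reversal, which does not affect completeness. Hence an equivalence $f\colon\mathcal G\to\mathcal H$ over $\mathbf U$ between two such categories induces an equivalence $f_!\colon\operatorname{Seg}(\mathcal G)\to\operatorname{Seg}(\mathcal H)$.

The next lemma is standard; compare [HK21, Section 3.2].

**Lemma 2.8.** *If $X\in\operatorname{Seg}(\mathcal A)$, then $\operatorname{Seg}(\mathcal A_{/X})\simeq\operatorname{Seg}(\mathcal A)_{/X}$.*

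*Proof.* A presheaf on $\mathcal A_{/X}$ is the family of fibres of a map $Z\to X$. The Segal maps of $X$ are invertible, so those of $Z$ are invertible exactly when they are so on fibres. The same argument applies to the completeness map $\operatorname{Map}(\Delta^0,Z|_\Delta)\to\operatorname{Map}(J,Z|_\Delta)$, where $J$ is the nerve of the contractible groupoid on two objects. ∎

**2.9.** The category $\operatorname{Seg}(\mathcal G)$ is the localization of $\mathcal P(\mathcal G)$ at a set of maps. Restriction to species has a left adjoint $\operatorname{Fr}$. The object $\langle g\rangle=\operatorname{Fr}(\operatorname{sp}(g))$ corepresents $Z\mapsto Z(g)$, so it is the localization of the presheaf represented by $g$. The $\langle g\rangle$ with $g$ elementary generate $\operatorname{Seg}(\mathcal G)$ under colimits. By [Lur09a, Theorem 5.1.5.6 and Proposition 5.5.4.20], restriction along $g\mapsto\langle g\rangle$ is fully faithful on colimit-preserving functors out of $\operatorname{Seg}(\mathcal G)$.

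We need a form of a criterion of Chu and Haugseng [CH21, Section 6].

**Lemma 2.10.** *Let $\mathcal D=\mathcal A_{/N}$ for a presheaf of sets $N$. Let $j\colon\mathcal C\subseteq\mathcal D$ be a subcategory containing every active map with source in $\mathcal C$, and the inert part of each of its maps. If $Z\in\mathcal P(\mathcal C)$ is Segal, then so is its right Kan extension $j_*Z$. Moreover, $(j_*Z)|_{\mathcal D^{\rm el}}$ is the right Kan extension of $Z|_{\mathcal C^{\rm el}}$.*

*Proof.* The space $(j_*Z)(d)$ is the limit of $Z$ over the comma category $j\downarrow d$. Let $I_d$ be its full subcategory of inert maps to $d$. All morphisms of $I_d$ are inert.

Factor an object $c\to d$ as $c\to k\to d$. The active map $c\to k$ lies in $\mathcal C$. A morphism $f\colon c\to k'$ to an object of $I_d$ extends uniquely to a map $k\to k'$ over $d$. This extension is the inert part of $f$, so it lies in $\mathcal C$. Thus $I_d$ is reflective, hence cofinal, and the limit can be computed on it.

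This says that $(j_*Z)|_{\mathcal D^{\rm in}}$ is the right Kan extension of $Z|_{\mathcal C^{\rm in}}$, and therefore of $Z|_{\mathcal C^{\rm el}}$. Both claims follow by factoring $\mathcal C^{\rm el}\to\mathcal D^{\rm in}$ through the full subcategory $\mathcal D^{\rm el}$. ∎

**2.11.** The main examples are the following; see [HRY20, Hac22] for these models.

| $\mathcal A$ | $\operatorname{Seg}(\mathcal A)$ |
|---|---|
| non-closed trees; all trees | cyclic; augmented cyclic $\infty$-operads |
| all graphs | modular $\infty$-operads |
| directed trees | $\infty$-dioperads |
| directed graphs without directed cycles | $\infty$-properads |
| all directed graphs | wheeled $\infty$-properads |

For $\infty$-properads one usually works with a smaller category $\Gamma$ [HRY15, CHa22]. By [Hac22, Theorem 4.9], this is the wide subcategory $j\colon\Gamma\subseteq\mathcal A$ of maps whose image is a structured (that is, convex) subgraph. Edges, stars and the whole graph are structured. So Lemma 2.10 applies, and $\Gamma$ and $\mathcal A$ have the same elementary objects and spines. For Segal $Z$, the counit $j^*j_*Z\to Z$ is then invertible on elementary objects, hence invertible. As $j^*$ is conservative on Segal presheaves and preserves and detects completeness, it is an equivalence $\operatorname{Seg}(\mathcal A)\simeq\operatorname{Seg}(\Gamma)$.

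The dendroidal category $\Omega$ is the full subcategory of directed trees in which every vertex has exactly one output [Hac21]. It is a sieve. Therefore the category $\mathrm{Op}=\operatorname{Seg}(\Omega)$ of complete dendroidal Segal spaces ([CM13], [HM22, Chapter 12]), which is the model used in [AGG15], consists of the $\infty$-dioperads that are empty outside $\Omega$.

## 3. Free objects and degrees

In this section we fix a pasting scheme $\mathcal A$. An *operation* of $Z\in\operatorname{Seg}(\mathcal A)$ is a map $\langle s\rangle\to Z$ with $s$ a star.

**3.1.** For a set $V$, let $\mathbf N[V]$ be the free commutative monoid on $V$. Let $N_V(H)$ be the set of labellings $d\colon V(H)\to\mathbf N[V]$, and put $|d|=\sum_v d(v)$. The formula $(\psi^*d)(v)=\sum_{w\in V(\psi_v)}d(w)$ makes $N_V$ a Segal presheaf. It is complete because $\mathbf N[V]$ has no non-trivial units. Restriction along an active map preserves $|d|$.

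**3.2.** For a species $\Sigma$, let $V=V(\Sigma)$ be the set of equivalence classes of stars in its category of elements. We call these the *vertices* of $\Sigma$. Labelling each star by its class defines a map of species $\Sigma\to N_V$, which extends uniquely to
$$\deg\colon\operatorname{Fr}(\Sigma)\longrightarrow N_V .$$
So each operation $o$ of $\operatorname{Fr}(\Sigma)$ has a degree in $\mathbf N[V]$. We say that $o$ *involves* $v$ if the coefficient of $v$ is non-zero.

A map $z\colon\operatorname{Fr}(\Sigma')\to\operatorname{Fr}(\Sigma)$ gives a homomorphism $z_*\colon\mathbf N[V(\Sigma')]\to\mathbf N[V(\Sigma)]$, sending a vertex to the degree of its image. We have
$$\deg(z\circ o)=z_*(\deg o), \tag{1}$$
since both sides come from maps $\operatorname{Fr}(\Sigma')\to N_V$ that agree on $\Sigma'$.

Call a subpresheaf $N'\subseteq N_V$ *saturated* if it contains the zero labelling of each linear graph, and contains $d$ whenever it contains $\psi^*d$ for an active map $\psi$.

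**Lemma 3.3.** *If $N'\subseteq N_V$ is saturated, then $\operatorname{Fr}(\Sigma)\times_{N_V}N'$ is the free object of $\operatorname{Seg}(\mathcal A_{/N'})$ on the species $\Sigma\times_{N_V}N'$.*

*Proof.* By Lemma 2.8, $\operatorname{Fr}(\Sigma)$ is also the free object on $\Sigma$ in $\operatorname{Seg}(\mathcal A_{/N_V})$. Let $j\colon\mathcal A_{/N'}\subseteq\mathcal A_{/N_V}$ be the inclusion. It is a sieve, so $j^*$ preserves complete Segal presheaves. By Lemma 2.10, $j_*$ preserves Segal presheaves and commutes with restriction to species. It preserves completeness because $j^*j_*\simeq\mathrm{id}$ and completeness only involves linear graphs labelled by zero. Passing to left adjoints shows that $j^*$ commutes with the free functors. ∎

Let $\Sigma-v$ be the species obtained from $\Sigma$ by removing the stars in the class $v$ and keeping all edges.

**Corollary 3.4.** *The map $\operatorname{Fr}(\Sigma-v)\to\operatorname{Fr}(\Sigma)$ is the inclusion of $\deg^{-1}(N_{V\setminus\{v\}})$. In particular, an operation factors through it if and only if it does not involve $v$.*

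*Proof.* Apply Lemma 3.3 and Lemma 2.8 to $N'=N_{V\setminus\{v\}}$. ∎

**3.5.** Call $d\in N_V(H)$ *simple* if all coefficients of $|d|$ are at most $1$, and $|d|\ne0$ in case $H$ is closed. By Proposition 2.3, the simple labellings form a saturated subpresheaf $N^{\rm s}\subseteq N_V$.

Let $G$ be a graph, directed if $\mathcal A$ is, whose stars lie in $\mathcal A$. We do not assume that $G\in\mathcal A$. The species $\operatorname{sp}(G)$ and the object $\langle G\rangle=\operatorname{Fr}(\operatorname{sp}(G))$ are still defined. For $H\in\mathcal A$, let $R_G(H)$ be the set of (directed) graphical maps $H\to G$ whose image lies in $\mathcal A$. By 2.5(b), this is a presheaf. Sending $\psi$ to the labelling $v\mapsto\sum_{w\in V(\psi_v)}w$ defines a map $R_G\to N^{\rm s}\subseteq N_{V(G)}$.

**Proposition 3.6.** *There is an equivalence $R_G\simeq\langle G\rangle\times_{N_{V(G)}}N^{\rm s}$ under $\operatorname{sp}(G)$ and over $N^{\rm s}$.*

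*Proof.* By Lemma 3.3, it suffices to show that $R_G$ is the free object of $\operatorname{Seg}(\mathcal A_{/N^{\rm s}})$ on $\operatorname{sp}(G)$.

Let $(H,d)\in\mathcal A_{/N^{\rm s}}$. A map from its spine to $R_G$ consists of an equivariant map on arcs, preserving orientations in the directed case, and subgraphs $\psi_v\in\mathcal A$ of $G$ that satisfy (G2) and have vertex sums $d(v)$. Since $d$ is simple, (G1) and (G3) hold. These data are therefore exactly a graphical map $H\to G$ of degree $d$, whose image lies in $\mathcal A$ by 2.5(c). Hence $R_G$ is Segal on $\mathcal A_{/N^{\rm s}}$. It is complete because it is constant on the linear graphs labelled by zero.

For $Z\in\operatorname{Seg}(\mathcal A_{/N^{\rm s}})$, the space $\operatorname{Map}(R_G,Z)$ is the limit of $Z$ over the category of elements of $R_G$. The embeddings $K\to G$ with $K\in\mathcal A$ form a reflective subcategory, so the limit may be taken over them. On this subcategory, $Z$ is right Kan extended from the elementary $K$. The limit is thus the space of maps of species $\operatorname{sp}(G)\to Z$. ∎

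**Corollary 3.7.** *For $H,G\in\mathcal A$, the map $\mathcal A(H,G)\to\operatorname{Map}(\langle H\rangle,\langle G\rangle)$ is the inclusion of the components of simple degree. These include all equivalences.*

*Proof.* In this case $R_G$ is represented by $G$, which gives the first claim. If $z$ is an equivalence, then $z_*$ is invertible by (1). It therefore maps $V(H)$ bijectively to $V(G)$, so the degree of $z$ is simple. ∎

Thus $\mathcal A$ is a replete subcategory of $\operatorname{Seg}(\mathcal A)$, in general not full. A functor factors through it, in an essentially unique way, as soon as it does so on objects and morphisms.

An *inward orientation* of a species $\Sigma$ is a map from $\Sigma$ to the restriction of $\mathfrak o$ which selects, in each star, the arcs pointing to the vertex. In the directed case it need not be related to the given directions.

**Lemma 3.8.** *If $\Sigma$ has an inward orientation, then the degree of each operation of $\operatorname{Fr}(\Sigma)$ is $0$ or a single vertex.*

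*Proof.* Let $Q(H)$ be the set of pairs consisting of an orientation of $H$ and a function $d\colon V(H)\to\mathbf N$ with $d(v)+\operatorname{out}(v)\le1$ for all $v$. Here $\operatorname{out}(v)$ counts the half-edges oriented away from $v$.

A subgraph $K$ with $m\ge1$ vertices has at least $m-1$ inner edges. If $\operatorname{out}(K)$ is its number of outgoing loose ends, summing over its vertices gives
$$\sum_{v\in V(K)}d(v)+\operatorname{out}(K)\le m-(m-1)=1 .$$
The inequality also holds when $K$ is an edge. So $Q$ is a subpresheaf of $\mathfrak o\times N_{\{*\}}$, and it is Segal because its definition is vertexwise. Its underlying category has two objects, and its only non-identity arrows are two parallel arrows between them. Hence $Q$ is complete.

The inward orientation and the label $1$ define a map $\Sigma\to Q$, which extends to $\operatorname{Fr}(\Sigma)$. The label of an operation is then the sum of the coefficients of its degree, and it is at most $1$. ∎

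**Corollary 3.9.** *Let $E'$ and $E$ be elementary. Every map $\langle E'\rangle\to\langle E\rangle$ lies in $\mathcal A$, except possibly when $E'=\star_0$ and $E\ne\star_0$.*

*Proof.* The species $\operatorname{sp}(E)$ has an inward orientation. If $E'\neq\star_0$, then $E'$ is not closed, so Lemma 3.8 shows that the degree is simple. The presheaf represented by $\star_0$ is concentrated on $\star_0$ and is already complete Segal, which settles the case $E'=E=\star_0$. ∎

## 4. Equivalences and elementary graphs

In this section and the next, $\mathcal A$ and $\mathcal B$ are pasting schemes, $X\in\operatorname{Seg}(\mathcal A)$ and $Y\in\operatorname{Seg}(\mathcal B)$. We put $\mathcal G=\mathcal A_{/X}$ and $\mathcal H=\mathcal B_{/Y}$, write $p$ for both projections to $\mathbf U$, and fix an equivalence
$$F\colon\operatorname{Seg}(\mathcal G)\longrightarrow\operatorname{Seg}(\mathcal H).$$
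By Lemma 2.8, a free object of $\operatorname{Seg}(\mathcal G)$ is a free object of $\operatorname{Seg}(\mathcal A)$ with a map to $X$, so Section 3 applies to it. Pulling back Corollary 3.7 along $\operatorname{Seg}(\mathcal A)_{/X}\to\operatorname{Seg}(\mathcal A)$ shows that $\mathcal G$ is a replete subcategory of $\operatorname{Seg}(\mathcal G)$. We now write $g$ for $\langle g\rangle$.

**Definition 4.1.** An object $Z$ of a category is *primitive* if every family of maps to $Z$ either factors through a common proper subobject or contains a split epimorphism.

**Proposition 4.2.** *The primitive objects of $\operatorname{Seg}(\mathcal G)$ are the elementary objects of $\mathcal G$.*

*Proof.* Primitivity of $Z$ depends only on the slice over $Z$, so we may assume that $X$ is terminal. Monomorphisms in $\operatorname{Seg}(\mathcal A)$ are the monomorphisms of presheaves.

Let $Z$ be primitive. A subobject through which all maps from elementary objects factor has the same species as $Z$, hence equals $Z$. So there are an elementary $E$ and maps $i\colon Z\to E$ and $r\colon E\to Z$ with $ri\simeq\mathrm{id}$. The map $ir$ lies in $\mathcal A$ by Corollary 3.9. If it is invertible, then $Z\simeq E$. Otherwise it factors through $\eta$ by 2.4, and then so does $\mathrm{id}_Z\simeq riri$. In that case $Z$ is a retract of $\eta$. All endomorphisms of $\eta$ are invertible, so $Z\simeq\eta$.

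Conversely, a map $W\to\eta$ splits if $W(\eta)$ is non-empty. Otherwise $W$ is empty on every graph other than $\star_0$. The map then factors through the subpresheaf of $\langle\eta\rangle$ concentrated on $\star_0$, which is a proper complete Segal subobject. So $\eta$ is primitive.

Finally, let $s$ be a star with vertex $v$. By Lemma 3.8, its operations have degree $0$ or $v$. Those of degree $v$ are equivalences, by Corollary 3.7 and 2.4. If one of them lifts along $W\to s$, then this map splits. Otherwise it factors through the proper subobject $\operatorname{Fr}(\operatorname{sp}(s)-v)$ of Corollary 3.4. So $s$ is primitive. ∎

**Corollary 4.3.** *The functor $F$ takes edges to edges and stars to stars of the same valence. It restricts to an equivalence $\varphi\colon\mathcal G^{\rm el}\to\mathcal H^{\rm el}$, and $F\circ\operatorname{Fr}\simeq\operatorname{Fr}\circ\varphi_!$.*

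*Proof.* The stars of valence $0$ are the primitive objects into which every map from a primitive object is invertible. Indeed, by (L), an edge receives a map from a bivalent star, and a star of positive valence receives a map from an edge.

All maps between the remaining primitive objects lie in $\mathcal G$, by Corollary 3.9. Among these objects, the edges are those that receive only split epimorphisms. The valence of a star is the number of equivalence classes of maps into it from edges. The morphisms of $\mathcal G^{\rm el}$ are the equivalences and the maps out of edges. All these descriptions are invariant under $F$.

The functors $F\circ\operatorname{Fr}$ and $\operatorname{Fr}\circ\varphi_!$ preserve colimits and agree on $\mathcal G^{\rm el}$, so they are equivalent. ∎

We use $\varphi$ to identify $V(\Sigma)$ with $V(\varphi_!\Sigma)$. If $o$ is an operation of $\operatorname{Fr}(\Sigma)$, then $F(o)$ is an operation of $\operatorname{Fr}(\varphi_!\Sigma)$.

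**Lemma 4.4.** *The operations $o$ and $F(o)$ involve the same vertices.*

*Proof.* We have $\varphi_!(\Sigma-v)=\varphi_!\Sigma-v$, so this follows from Corollary 3.4. ∎

**Proposition 4.5.** *There is a natural isomorphism $\alpha\colon p\to p\varphi$ of functors $\mathcal G^{\rm el}\to\mathbf U^{\rm el}$.*

*Proof.* Let $e$ be an edge of $\mathcal G$. Consider the factorizations $e\xrightarrow{\sigma}i\to e$ of the identity through a star $i$. By (L), they can be classified in $\mathbf U_{/\eta}$. There is one star over $\eta$ up to unique isomorphism, namely $\star_2$, and it has two sections. Each section takes exactly one arc of $\eta$ to an arc pointing to the vertex, and the two sections select different arcs.

So the equivalence classes of such factorizations correspond to the arcs of $pe$. Since $F$ preserves these factorizations, it gives a bijection on arcs, that is, an isomorphism $\alpha_e\colon pe\to pFe$. This is natural in equivalences of edges.

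Now let $\ell\colon e\to s$ be a map to a star, and let $a$ be the arc of $pe$ for which $\ell(a)$ points to the vertex. We claim that $(F\ell)(\alpha_ea)$ points to the vertex of $Fs$.

Subdivide the edge $\ell$ of $ps$ by a bivalent vertex. The resulting tree maps to $ps$ by deleting the new vertex, so by (L) it lifts to an object $t\in\mathcal G$. Its spine is the pushout
$$\operatorname{sp}(t)=\operatorname{sp}(s)\amalg_{\operatorname{sp}(e)}\operatorname{sp}(i),$$
formed along $\ell$ and the section $\sigma$ corresponding to $a^\dagger$. By the definition of $\alpha_e$, the arc $(F\sigma)(\alpha_ea^\dagger)$ points to the vertex of $Fi$. If the claim failed, then $(F\ell)(\alpha_ea^\dagger)$ would point to the vertex of $Fs$. The inward orientations of $Fs$ and $Fi$ would then agree on $Fe$ and give an inward orientation of $\varphi_!\operatorname{sp}(t)$. By Lemma 3.8, no operation of $Ft$ would involve both vertices. But an active map from a star to $t$ involves both. This contradicts Lemma 4.4 and proves the claim.

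The edges of $ps$ correspond to the classes of maps $\ell\colon e\to s$. So $F$ gives a bijection from the edges of $ps$ to those of $pFs$. Let $\alpha_s$ be the unique isomorphism of stars inducing it. It is natural in equivalences of stars, and the claim says that $\alpha_s\circ p\ell=pF\ell\circ\alpha_e$. No further coherence is required, since $\mathbf U^{\rm el}$ is an ordinary category. ∎

## 5. Equivalences of categories of Segal presheaves

**Proposition 5.1.** *For every species $\Sigma$ and every operation $o$ of $\operatorname{Fr}(\Sigma)$, we have $\deg F(o)=\deg o$.*

*Proof.* Call $o$ *good* if $\deg F(o)\ge\deg o$ coefficientwise. For $g\in\mathcal G$, let $Z(g)$ be the space of maps $g\to\operatorname{Fr}(\Sigma)$ whose restrictions to the stars at the vertices of $g$ are good.

We show that $Z$ is a subpresheaf of $\operatorname{Fr}(\Sigma)$. It is clearly stable under inert maps. By factorization, it remains to consider $z\in Z(k)$, with restrictions $o_v$, and an active map $c\colon s\to k$ from a star. The degree of $c$ is the sum of all vertices of $k$. By Lemma 4.4, $\deg F(c)=\sum_v m_v\,v$ with every $m_v\ge1$. Formula (1) now gives
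$$\deg F(zc)=\sum_v m_v\deg F(o_v)\;\ge\;\sum_v\deg o_v=\deg(zc).$$
So $zc$ is good, as required.

The presheaf $Z$ is Segal because membership is tested on stars. It is complete because a Segal subobject of a complete Segal space is complete. It contains $\Sigma$, so the inclusion $Z\subseteq\operatorname{Fr}(\Sigma)$ has a section and is an equivalence. Thus every operation is good. The same argument for $F^{-1}$ gives the reverse inequality. ∎

**Proposition 5.2.** *The functor $F$ restricts to an equivalence $f\colon\mathcal G\to\mathcal H$, and $pf\simeq p$.*

*Proof.* Let $g\in\mathcal G$ and $G=pg$. The species $\varphi_!\operatorname{sp}(g)$ amounts to a presheaf on $\mathbf U^{\rm el}$, together with a map to $\mathfrak o$ if $\mathcal B$ is directed, and then a map to $Y$. The isomorphism $\alpha$ identifies this presheaf on $\mathbf U^{\rm el}$ with $\operatorname{sp}(G)$, and a map $\operatorname{sp}(G)\to\mathfrak o$ is an orientation of $G$. Hence $Fg$ has the form $\langle G'\rangle\to Y$, where $G'$ is the graph $G$, with some orientation if $\mathcal B$ is directed. By construction, $F$ carries each embedding of an elementary graph in $G$ to the same embedding in $G'$, the sources being identified by $\alpha$.

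We show that $G'\in\mathcal B$. This is clear if $G$ is an edge. Otherwise, let $c\colon s\to g$ be an active map from a star. By Proposition 5.1, the degree of $F(c)$ is the sum of all vertices, which is simple. By Proposition 3.6, $F(c)$ is a graphical map whose image $K\to G'$ lies in $\mathcal B$ and contains every vertex. So $K$ is obtained from $G'$ by cutting some inner edges, and each cut adds two boundary arcs. But $F$ preserves valence, so $\partial K$ and $\partial G'$ have the same size. Hence $G'\cong K$ lies in $\mathcal B$. We have shown that $Fg\in\mathcal H$, and have identified $pFg$ with $pg$.

Let $\psi\colon h\to g$ be a morphism of $\mathcal G$. By Proposition 5.1, $F\psi$ has the same degree as $\psi$ at each vertex. It therefore lies in $\mathcal H$, by Corollary 3.7. Composing $\psi$ with the embedding of an edge in $h$ gives the embedding of an edge in $g$. Since $F$ preserves these embeddings, $p\psi$ and $pF\psi$ agree on arcs. For each vertex $v$, the subgraphs $(p\psi)_v$ and $(pF\psi)_v$ now have the same vertices and the same boundary. They are equal by Proposition 2.3(2), so $pF\psi=p\psi$.

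Thus $F$ restricts to a functor $f$ with $pf\simeq p$. The restriction of $F^{-1}$ is an inverse of $f$. ∎

**Lemma 5.3.**

1. *The functor $p\colon\mathcal G\to\mathbf U$ has no non-trivial automorphism.*
2. *Every natural transformation $\gamma\colon F\to F'$ between equivalences $\operatorname{Seg}(\mathcal G)\to\operatorname{Seg}(\mathcal H)$ is invertible.*

*Proof.* (1) Let $\theta$ be an automorphism of $p$. For a star $s$, naturality shows that $\theta_s$ preserves each edge, so it is the identity. Every edge $e$ of $\mathcal G$ embeds in a bivalent star, so $\theta_e$ is the identity too. For general $g$, the automorphism $\theta_g$ then fixes all arcs and vertices.

(2) We use Corollaries 3.9 and 4.3. The components of $\gamma$ at edges and at stars of valence $0$ are invertible, because every map between two edges, or between two such stars, is invertible. At any other star, the component is a map of stars in $\mathcal H$, and by naturality it is bijective on edges. It is invertible by 2.4. The claim follows because the elementary objects generate under colimits. ∎

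Write $\operatorname{Iso}_{\mathbf U}(\mathcal G,\mathcal H)$ for the space of equivalences $\mathcal G\to\mathcal H$ over $\mathbf U$.

**Theorem 5.4.** *Let $\mathcal A$ and $\mathcal B$ be pasting schemes, $X\in\operatorname{Seg}(\mathcal A)$ and $Y\in\operatorname{Seg}(\mathcal B)$. Then $f\mapsto f_!$ is an equivalence*
$$\operatorname{Iso}_{\mathbf U}(\mathcal A_{/X},\mathcal B_{/Y})\xrightarrow{\ \simeq\ }\operatorname{Eq}\big(\operatorname{Seg}(\mathcal A)_{/X},\operatorname{Seg}(\mathcal B)_{/Y}\big),$$
*compatible with composition.*

*Proof.* By Lemma 5.3(1), the component of $p$ in the space of functors $\mathcal G\to\mathbf U$ is contractible. So $\operatorname{Iso}_{\mathbf U}(\mathcal G,\mathcal H)$ is a union of components of the space of functors $\mathcal G\to\mathcal H$. Since $\mathcal H$ is a replete subcategory of $\operatorname{Seg}(\mathcal H)$, it is also a union of components of the space $S$ of functors $\mathcal G\to\operatorname{Seg}(\mathcal H)$.

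The right-hand side of the statement is an $\infty$-groupoid, by Lemma 5.3(2). By 2.9, restriction to $\mathcal G$ embeds it as a union of components of $S$. These components lie in $\operatorname{Iso}_{\mathbf U}(\mathcal G,\mathcal H)$ by Proposition 5.2. Since $f_!$ restricts to $f$, naturally in $f$, restriction is inverse to $f\mapsto f_!$. Compatibility with composition is the functoriality of $f_!$. ∎

## 6. Autoequivalences of ∞-operads over a base and of their relatives

**Theorem 6.1.** *If $\mathcal A$ is undirected and $X,Y\in\operatorname{Seg}(\mathcal A)$, then*
$$\operatorname{Eq}\big(\operatorname{Seg}(\mathcal A)_{/X},\operatorname{Seg}(\mathcal A)_{/Y}\big)\simeq\operatorname{Iso}(X,Y).$$
*In particular, the categories of cyclic, of augmented cyclic and of modular $\infty$-operads have contractible spaces of autoequivalences.*

*Proof.* Since $\mathcal A$ is full in $\mathbf U$, an equivalence $\mathcal A_{/X}\to\mathcal A_{/Y}$ over $\mathbf U$ is an equivalence of right fibrations over $\mathcal A$. Now apply Theorem 5.4. For the last claim, take $X$ and $Y$ terminal. ∎

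**6.2.** Suppose that $\mathcal A$ is directed. An orientation of $G\in\mathcal A$ is determined by the set of edges on which it differs from the given one. So $\mathfrak o|_{\mathcal A}$ is the right Kan extension of the set $\{0,1\}$ from the directed edge $\eta$. It follows that the lifts of $p\colon\mathcal A_{/X}\to\mathbf U$ to $\mathbf U_{/\mathfrak o}$ form a discrete space, indexed by the subsets $M\subseteq\pi_0X(\eta)$. The lift $q_M$ reverses the edges whose colour lies in $M$.

Call $M$ *admissible* if $q_M$ lands in $\mathcal A$ and is a right fibration over it. In that case, let $X^M$ be the presheaf it classifies.

**Theorem 6.3.** *If $\mathcal A$ is directed and $X,Y\in\operatorname{Seg}(\mathcal A)$, then*
$$\operatorname{Eq}\big(\operatorname{Seg}(\mathcal A)_{/X},\operatorname{Seg}(\mathcal A)_{/Y}\big)\simeq\coprod_{M\text{ admissible}}\operatorname{Iso}(X^M,Y).$$

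*Proof.* Composition with $\mathcal A_{/Y}\to\mathbf U_{/\mathfrak o}$ maps $\operatorname{Iso}_{\mathbf U}(\mathcal A_{/X},\mathcal A_{/Y})$ to the set of lifts of $p$. The fibre over $M$ is the space of equivalences from $(\mathcal A_{/X},q_M)$ to $\mathcal A_{/Y}$ over $\mathbf U_{/\mathfrak o}$. It is empty unless $M$ is admissible, and then it is $\operatorname{Iso}(X^M,Y)$. Theorem 5.4 gives the result. ∎

**Corollary 6.4.** *For each of the categories of $\infty$-dioperads, $\infty$-properads and wheeled $\infty$-properads, the autoequivalences form the discrete group $\mathbf Z/2\mathbf Z$. The generator exchanges inputs and outputs.*

*Proof.* Take $X$ and $Y$ terminal. There are two subsets $M$. Both are admissible and give the terminal presheaf, because these pasting schemes are stable under reversing all edges. ∎

**6.5.** Let $\mathcal A$ consist of all directed trees, and let $O$ be an $\infty$-operad, so that $\mathrm{Op}_{/O}=\operatorname{Seg}(\mathcal A)_{/O}$. Both $\mathcal A_{/O}$ and $\mathcal A$ are right fibrations over the category of undirected trees. Every $M$ is therefore admissible. Writing $T^S$ for $T$ with the edges in $S$ reversed, we have
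$$O^M(T)=\coprod_{S}\ \{x\in O(T^S)\mid S\text{ is the set of edges with colour in }M\}.$$
This formula shows that $O^M$ is Segal.

The presheaf $O^M$ is empty outside $\Omega$ exactly when every operation of $O$ still has one output after the reversal. This means that $M$ is *linear*: an operation has exactly one input in $M$ if its output lies in $M$, and none otherwise. In that case the underlying Segal space of $O^M$ is the disjoint union of the full subcategory of $O$ on the colours outside $M$ and the opposite of the full subcategory on $M$. It is complete, so $O^M$ is an $\infty$-operad. Under Theorem 6.3, the identity of $O^M$ corresponds to the *re-rooting* equivalence
$$\rho_M\colon\mathrm{Op}_{/O}\longrightarrow\mathrm{Op}_{/O^M}.$$

**Theorem 6.6.** *For all $\infty$-operads $O$ and $P$, the assignment $(M,u)\mapsto u_!\circ\rho_M$ is an equivalence*
$$\coprod_{M\subseteq\pi_0O(\eta)\text{ linear}}\operatorname{Iso}(O^M,P)\xrightarrow{\ \simeq\ }\operatorname{Eq}(\mathrm{Op}_{/O},\mathrm{Op}_{/P}).$$

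*Proof.* Apply Theorem 6.3. Since $P$ is empty outside $\Omega$, the summands indexed by non-linear sets are empty. ∎

**Corollary 6.7.** *The map $\operatorname{Iso}(O,P)\to\operatorname{Eq}(\mathrm{Op}_{/O},\mathrm{Op}_{/P})$ is always an inclusion of components. It is an equivalence for all $P$ if and only if $O$ has no non-empty linear set. This holds if every colour of $O$ is the output of a nullary operation. It also holds if $O$ has one colour up to equivalence and an operation of arity different from $1$.*

*Proof.* The map is the inclusion of the summand $M=\varnothing$, and any other linear $M$ contributes for $P=O^M$. The last two claims follow from the definition of linearity. ∎

**Examples 6.8.**

1. For the commutative operad, which is terminal, we recover the contractibility of $\operatorname{Aut}(\mathrm{Op})$. For the associative operad, $\Omega_{/\mathrm{Ass}}$ is the category of planar trees and $\operatorname{Iso}(\mathrm{Ass},\mathrm{Ass})=\mathbf Z/2\mathbf Z$. These are the two operadic theorems of [AGG15].

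2. For $0\le n\le\infty$, Corollary 6.7 gives $\operatorname{Aut}(\mathrm{Op}_{/E_n})\simeq\operatorname{Iso}(E_n,E_n)$. Horel proved that $\operatorname{Iso}(E_2,E_2)\simeq O(2)$ [Hor17, Theorem 8.5]; see [HKK25] for the comparison of the unitary and non-unitary versions. So the autoequivalence group of the category $\mathrm{Op}_{/E_2}$ of braided $\infty$-operads is $O(2)$, which is not discrete.

3. For a rooted tree $T$, the category $\Omega_{/T}$ is the category of undirected trees over $T$. By Theorem 5.4 and the Yoneda lemma, $\operatorname{Aut}(\mathrm{Op}_{/T})$ is the automorphism group of the underlying unrooted tree. This is $\Sigma_{n+1}$ for the corolla $C_n$. For $T=\eta$ it is the group $\mathbf Z/2\mathbf Z$ of [Toë05].

4. If $C$ is an $(\infty,1)$-category, its linear sets are the unions of connected components. Hence $(\mathrm{Cat}_\infty)_{/C}\simeq(\mathrm{Cat}_\infty)_{/D}$ if and only if $D$ is obtained from $C$, up to equivalence, by replacing some components with their opposites.

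## References

[AGG15] D. Ara, M. Groth and J. J. Gutiérrez. On autoequivalences of the (∞,1)-category of ∞-operads. *Math. Z.* 281, 2015. arXiv:1312.4994.

[BSP21] C. Barwick and C. Schommer-Pries. On the unicity of the theory of higher categories. *J. Amer. Math. Soc.* 34, 2021.

[CH21] H. Chu and R. Haugseng. Homotopy-coherent algebra via Segal conditions. *Adv. Math.* 385, 2021.

[CHa22] H. Chu and P. Hackney. On rectification and enrichment of infinity properads. *J. London Math. Soc.* 105, 2022.

[CM13] D.-C. Cisinski and I. Moerdijk. Dendroidal Segal spaces and ∞-operads. *J. Topol.* 6, 2013.

[Hac21] P. Hackney. Categories of graphs for operadic structures. arXiv:2109.06231.

[Hac22] P. Hackney. Segal conditions for generalized operads. arXiv:2208.13852.

[HK21] R. Haugseng and J. Kock. ∞-operads as symmetric monoidal ∞-categories. arXiv:2106.12975.

[HKK25] G. Horel, M. Krannich and A. Kupers. Two remarks on spaces of maps between operads of little cubes. *Higher Structures* 9, 2025.

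[HM22] G. Heuts and I. Moerdijk. *Simplicial and dendroidal homotopy theory.* Springer, 2022.

[Hor17] G. Horel. Profinite completion of operads and the Grothendieck–Teichmüller group. *Adv. Math.* 321, 2017.

[HRY15] P. Hackney, M. Robertson and D. Yau. *Infinity properads and infinity wheeled properads.* Lecture Notes in Math. 2147, Springer, 2015.

[HRY20] P. Hackney, M. Robertson and D. Yau. A graphical category for higher modular operads. *Adv. Math.* 365, 2020. arXiv:1906.01143.

[JK11] A. Joyal and J. Kock. Feynman graphs, and nerve theorem for compact symmetric multicategories (extended abstract). *Electron. Notes Theor. Comput. Sci.* 270, 2011.

[Lur09a] J. Lurie. *Higher topos theory.* Ann. of Math. Studies 170, Princeton University Press, 2009.

[Lur09b] J. Lurie. (∞,2)-categories and the Goodwillie calculus I. Preprint, 2009.

[Rez01] C. Rezk. A model for the homotopy theory of homotopy theory. *Trans. Amer. Math. Soc.* 353, 2001.

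[Toë05] B. Toën. Vers une axiomatisation de la théorie des catégories supérieures. *K-Theory* 34, 2005.
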